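\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{The normal order of $p$-adic valuations of diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a law of large numbers for the $p$-adic valuations of the coefficients $a(n)$ of the diagonal of a $p$-integral rational function. On each of finitely many residue classes, the ratio $v_p(a(n))/\log_p n$ tends to a constant outside a set of natural density zero. The constant is finite unless $a(n)$ tends to zero $p$-adically on the class. When it vanishes, the valuations are bounded in probability. There is no restriction on $p$ and no smoothness assumption on the denominator. As a corollary, we obtain the normal order of the valuations, at every prime, for algebraic power series with integer coefficients and for the Ap\'ery numbers.
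\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $p$ be a prime. Kummer's theorem identifies $v_p\binom{2n}{n}$ with the number of carries that occur when $n$ is added to itself in base $p$. For most $n$, about half of the digits produce a carry. Hence
\begin{align}\label{eq:kummer}
v_p\binom{2n}{n}=\Big(\frac12+o(1)\Big)\log_p n
\end{align}
as $n\to\infty$ outside a set of density zero.

The central binomial coefficients form the diagonal of $1/(1-x_1-x_2)$. More generally, let $A\in\Z_p[x_1^{\pm1},\dots,x_d^{\pm1}]$, let $Q\in\Z_p[x_1,\dots,x_d]$ with $Q(0)\in\Z_p^\times$, and let $u\in\Z_{>0}^d$. We call the sequence
\begin{align}\label{eq:diagonal}
a(n)=[x^{nu}]\,\frac{A}{Q},\qquad n\geq0,
\end{align}
a \emph{$p$-integral diagonal}. The class includes the constant terms of the powers of a Laurent polynomial over $\Z_p$. It contains the Ap\'ery, Franel, Delannoy and Motzkin numbers.

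Two structural facts are known about every such sequence. First, it satisfies a linear recurrence with polynomial coefficients \cite{Lipshitz}. Second, its reduction modulo any fixed power of $p$ is computed by a finite automaton \cite{DenefLipshitz,RowlandYassawi}. Neither statement gives the usual size of $v_p(a(n))$. The recurrence allows cancellation at every step. An automaton only sees a bounded power of $p$, and this power often divides almost every term.

One is led to ask whether \eqref{eq:kummer} has an analogue for all diagonals, where there is no formula in terms of carries. We show that it does.

\subsection{Statement of main theorem}

\subsubsection{Diagonals of rational functions}
We say that a sequence in $[0,\infty]$ tends to $\lambda$ \emph{in density} if, for each neighbourhood of $\lambda$, the terms outside that neighbourhood are indexed by a set of natural density zero. We put $v_p(0)=\infty$.

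\begin{theorem}\label{thm:main}
Let $a$ be a $p$-integral diagonal. There are an integer $M\geq1$ and constants $\lambda_0,\dots,\lambda_{M-1}\in[0,\infty]$ such that the following hold for $0\leq e<M$.
\begin{enumerate}
\item The ratio $v_p(a(Mn+e))/\log_p n$ tends to $\lambda_e$ in density.
\item If $\lambda_e=0$, then the upper density of $\{n: v_p(a(Mn+e))>t\}$ tends to zero as $t\to\infty$.
\item If $a(Mn+e)$ does not tend to zero in $\Z_p$, then $\lambda_e$ is finite. More precisely, $\lambda_e\leq\nu(\nu+1)/2$ whenever $a(Mn+e)$ satisfies a nontrivial linear recurrence with polynomial coefficients of degree at most $\nu$.
\end{enumerate}
One may take $M=1$ if $a$ is nondegenerate in the sense of Definition \ref{def:nondeg}. If $a$ has rational values, then $M$ may be chosen independently of $p$.
\end{theorem}

\begin{remark}
The modulus $M$ is needed because diagonals may be interlaced. The value $\infty$ occurs for $a(n)=p^n$. Parts (1) and (2) give a zero--one law. On each class, either every fixed power of $p$ divides almost every term, or the upper density of the terms divisible by $p^t$ tends to zero as $t\to\infty$.
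\end{remark}

The constants admit a lower bound in terms of the Newton polytope $\Delta$ of $Q$. Suppose that $\dim\Delta=d$. For $t\in[0,1)$, let $\kappa(t)$ be the least integer $\ell\geq1$ such that $\ell\Delta$ meets $\Z^d+tu$.

\begin{proposition}\label{prop:hodge}
If $\dim\Delta=d$ and the exponents of $A$ lie in $\Delta$, then for every $e$ we have
\[
\lambda_e\geq\int_0^1\big(\kappa(t)-\lceil\kappa(t)/p\rceil\big)\,dt .
\]
\end{proposition}

For the central binomial coefficients the integral is $\frac12$, so the bound is attained.

\subsubsection{Algebraic series and Ap\'ery numbers}
By \cite[Theorem 6.2]{DenefLipshitz}, every element of $\Z_p[[x]]$ that is algebraic over $\Q_p(x)$ is the diagonal of some $A/Q$, with $A,Q\in\Z_p[x_1,x_2]$ and $Q(0)\in\Z_p^\times$. We deduce:

\begin{corollary}
Theorem \ref{thm:main} holds at every prime for the coefficients of every algebraic power series in $\Z[[x]]$.
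\end{corollary}

For the classical sequences no passage to residue classes is necessary. Write $\mathsf A_n=\sum_i\binom ni^2\binom{n+i}{i}^2$ for the Ap\'ery numbers and $\mathsf M_n$ for the Motzkin numbers.

\begin{corollary}\label{cor:apery}
For every prime $p$ there are constants $\lambda_p$ and $\mu_p$ such that
\[
\frac{v_p(\mathsf A_n)}{\log_p n}\to\lambda_p,\qquad
\frac{v_p(\mathsf M_n)}{\log_p n}\to\mu_p
\]
in density. We have $0\leq\mu_p\leq1$. If $z_p$ is the number of $j\in[0,p)$ with $p\mid\mathsf A_j$, then $z_p/p\leq\lambda_p\leq6$, and $\lambda_p=0$ exactly when $z_p=0$.
\end{corollary}

\subsection{Idea of proof and previous work}

\subsubsection{Random products of Dwork operators}
For $0\leq j<p^k$, let $\Lambda_{k,j}$ send a sequence $g$ to the sequence $n\mapsto g(p^kn+j)$. This operator is a product of $k$ operators, one for each digit of $j$. The diagonal $a$ lies in a $p$-adic Banach space on which each factor is compact. If $j$ is chosen at random, then the factors are independent, and the norm of $\Lambda_{k,j}$ is usually $p^{-(\lambda+o(1))k}$ for a Lyapunov exponent $\lambda$. Since
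\[
a(p^kn+j)=(\Lambda_{k,j}a)(n),
\]
this bounds the usual valuation from below. The work lies in the opposite inequality, which concerns one matrix coefficient of the product. There are two things to decide.

\begin{question}\label{q1}
Does the vector $a$ shrink at the same rate as the operator norm?
\end{question}

\begin{question}\label{q2}
Are most of the terms of $\Lambda_{k,j}a$, in a long initial segment, about as large as its norm?
\end{question}

For random matrices such questions are usually settled by assuming invertibility and strong irreducibility. Neither assumption is available here.

\subsubsection{Previous work}
For ratios of factorials, Legendre's formula expresses the valuation as a function of the digits. Much finer statistics are known in that setting (see, e.g., \cite{BaratGrabner}). Valuations of other sequences with a first order recurrence are studied in \cite{AMM} and \cite{CarusoFurnsinn}. Recurrences with constant coefficients can be treated by Skolem's $p$-adic interpolation.

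Outside these classes, there are exact results for particular sequences and small primes, such as those of \cite{DeutschSagan} and \cite{EuLiuYeh} for the Motzkin numbers. Rowland and Yassawi \cite{RowlandYassawi} obtain many congruences of this kind from automata. Delaygue \cite{Delaygue} proved lower bounds for Ap\'ery-like sequences, including conjectures of Beukers. Luca and Shparlinski \cite{LucaShparlinski} study the prime factors of $\mathsf A_n$ for almost all $n$. To our knowledge, the existence of a normal order was open for algebraic series, and even for $v_5(\mathsf A_n)$.

\subsubsection{The approach to Questions \ref{q1} and \ref{q2}}
In both questions, the recurrence takes the place of irreducibility. For Question \ref{q1}, we view the digits of $j$ as those of a $p$-adic integer $s$. The recurrence transports fast decay from finitely many translates of $s$ to all of $s+\Z_{\geq0}$. Fast decay on a set of positive measure would therefore spread to almost every $s$, which is impossible.

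For Question \ref{q2}, we use the recurrence of step $p^k$. Its coefficients have degree $O(p^k)$, so a typical residue disc modulo $p^k$ contains a bounded number of their zeros. The recurrences satisfied by most $\Lambda_{k,j}a$ thus lie in a compact family with analytic coefficients. This is an elementary substitute for Dwork's Boyarsky principle \cite{Dwork}, and it needs no good reduction. It shows that $\Lambda_{k,j}a$ has few runs of consecutive small terms. Szemer\'edi's theorem then takes us from runs to individual terms.

Several ingredients are borrowed. The use of Szemer\'edi's theorem on zeros of recurrent sequences goes back to B\'ezivin \cite{Bezivin} (see also \cite{Methfessel}). Our treatment of the random product follows Raghunathan's proof of the Oseledets theorem \cite{Raghunathan} and Ruelle's extension to compact operators \cite{Ruelle}. The finiteness of $\lambda$ rests on a Wronskian estimate of the type found by Dwork and Robba \cite{DworkRobba}. We include proofs of the last two in the forms we need.

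\subsection{Further work}
We do not prove a central limit theorem. One should not expect a Gaussian law without further hypotheses, since a sum of two hypergeometric terms should behave like the minimum of two digital functions. A Gaussian law seems plausible when the leading exponent is positive and simple. We also do not know the value of $\lambda_5$ for the Ap\'ery numbers, or whether it is rational. Our proof gives no rate for the decay of the exceptional set.

\subsection{Outline}
In \S\ref{sec:setup} we reduce to nondegenerate sequences and construct the Banach space. Recurrences on residue discs are the subject of \S\ref{sec:local}, and random products of compact operators that of \S\ref{sec:lyap}. The upper bound for $\lambda$ is proved in \S\ref{sec:wronskian}. In \S\ref{sec:finish} we answer the two questions and deduce the results above.

\section{Notation}

\subsection{Conventions}
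We write $v=v_p$ and $|\cdot|=p^{-v(\cdot)}$. The same bars denote the Gauss norm of a power series or a rational function. Sequences are indexed by $\Z_{\geq0}$ and take values in $\Q_p$. We put $|g|_\infty=\sup_n|g(n)|$. The shift is $(Sg)(n)=g(n+1)$, and for $0\leq e<h$ we set $g_{h,e}(n)=g(hn+e)$.

All Banach spaces are over $\Q_p$, with norms taking values in $p^{\Z}\cup\{0\}$. For $g\neq0$, we let $g^\circ$ be the multiple of $g$ by a power of $p$ that has norm one. An operator is \emph{compact} if the image of the unit ball is totally bounded.

\subsection{Digit operators}
For $0\leq j<p$ put $\Lambda_j=\Lambda_{1,j}$. If $j=j_0+j_1p+\dots+j_{k-1}p^{k-1}$ in base $p$, then
\[
\Lambda_{k,j}=\Lambda_{j_{k-1}}\cdots\Lambda_{j_0}.
\]
The \emph{$p$-kernel} of $g$ is the set of all $\Lambda_{k,j}g$. Digits can be added at either end of $j$. For $\xi\in[0,1)$ and $s\in\Z_p$, define
\[
P_k(\xi)=\Lambda_{k,\lfloor p^k\xi\rfloor},\qquad
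R_k(s)=\Lambda_{k,\,s\bmod p^k}.
\]
Passing from $k$ to $k+1$ multiplies $P_k$ on the right and $R_k$ on the left. We give $[0,1)$ Lebesgue measure and $\Z_p$ Haar measure. Both $P_k$ and $R_k$ are then distributed as $\Lambda_{k,j}$ with $j$ uniform in $[0,p^k)$.

A property of $(k,j)$ holds for \emph{most} $j$ if the proportion of $j<p^k$ having it tends to one as $k\to\infty$. This is the case if the property holds for all large $k$ along almost every $\xi$, or along almost every $s$.

\subsection{Germs}
A \emph{germ} is a sequence modulo finitely supported sequences. Let $\mathcal K$ be the fraction field of the Tate algebra $\Q_p\langle z\rangle$. By Strassmann's theorem, a nonzero element of $\Q_p\langle z\rangle$ has finitely many zeros in $\Z_p$. Germs therefore form a vector space over $\mathcal K$, where $b$ acts as multiplication by $b(n)$. In particular they form a vector space over $\Q_p(z)$. The shift is semilinear for $z\mapsto z+1$.

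\section{Global setup}\label{sec:setup}

\subsection{Nondegenerate sequences}
Let $a$ be as in \eqref{eq:diagonal}. Each $a_{h,e}$ is again a $p$-integral diagonal: replace $A$ by $x^{-eu}A$ and $u$ by $hu$. Substituting powers of the variables and multiplying by a power of $x_1\cdots x_d$ exhibits $a$ as the restriction, to an arithmetic progression, of the main diagonal of a rational power series. By \cite{Lipshitz}, such a diagonal satisfies a nontrivial linear recurrence with polynomial coefficients. Hence so does $a$.

Let $V_h(a)$ be the $\Q_p(z)$-span of the germs $S^{ih}a$ for $i\geq0$. The \emph{order} of $a$ is $\dim V_1(a)$, which is finite. By semilinearity, the first $\dim V_h(a)$ of the germs $S^{ih}a$ already span $V_h(a)$. Restricting a relation to a residue class shows that $a_{h,e}$ has order at most $\dim V_h(a)$. In particular, its order is at most that of $a$.

\begin{definition}\label{def:nondeg}
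The sequence $a$ is \emph{nondegenerate} if $V_h(a)=V_1(a)$ for every $h\geq1$.
\end{definition}

Suppose that $a$ is nondegenerate of order at most $r$. For all $h\geq1$ and $t\geq0$, there are then $b,b_0,\dots,b_{r-1}\in\Z_p[z]$ with $b\neq0$ and
\begin{align}\label{eq:nondeg}
b(n)\,a(n+t)=\sum_{i=0}^{r-1}b_i(n)\,a(n+ih)\qquad\text{for all }n\geq0.
\end{align}
Here we have multiplied through by a polynomial vanishing at the finitely many exceptional $n$.

\begin{lemma}\label{lem:nondeg}
If $a$ is nondegenerate, then so is every $a_{h,e}$. For any $a$, there exists $M$ such that every $a_{M,e}$ is nondegenerate. If $a$ has rational values, then $M$ may be chosen independently of $p$.
\end{lemma}

\begin{proof}
For the first claim, use \eqref{eq:nondeg} with $(h,t)$ replaced by $(hh',ht')$, and restrict to $n\equiv e\pmod h$.

We prove the second claim by induction on the order. If $a$ is degenerate, choose $h$ with $V_h(a)\neq V_1(a)$. All the $a_{h,e}$ have smaller order than $a$, so each has a suitable modulus. Let $M$ be $h$ times the product of these moduli, and apply the first claim.

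If $a$ has rational values, run the same argument over $\Q(z)$. The relations \eqref{eq:nondeg} that it provides are valid for every $p$.
\end{proof}

\subsection{A Banach space of sequences}

\begin{proposition}\label{prop:banach}
Let $a$ be a $p$-integral diagonal. There is a Banach space $\cH$ of sequences with the following properties.
\begin{enumerate}
\item We have $a\in\cH$ and $\|a\|\leq1$, and $|g|_\infty\leq\|g\|$ for all $g\in\cH$.
\item Each $\Lambda_j$ is a compact operator on $\cH$ of norm at most one.
\item The $p$-kernel of $a$ spans a dense subspace of $\cH$.
\end{enumerate}
\end{proposition}

The expansion used below is standard in Dwork theory (see \cite{Monsky} and \cite{BeukersVlasenko}). We check compactness by estimating columns on a weighted product lattice, as is done for $U_p$ operators on curves in \cite[\S\S 6--7]{KramerMiller}.

\begin{proof}
Let $\psi$ send $x^\alpha$ to $x^{\alpha/p}$ if $\alpha\in p\Z^d$, and to zero otherwise. Under the map $F\mapsto([x^{nu}]F)_n$, the operator $\psi\circ x^{-ju}$ corresponds to $\Lambda_j$. Write $Q(x)^p=Q(x^p)-pG$. For $\ell\geq1$ and $h=\lceil\ell/p\rceil$, we expand $Q^{-\ell}=Q^{ph-\ell}(Q(x^p)-pG)^{-h}$ to obtain
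\begin{align}\label{eq:cartier}
\psi\Big(\frac{x^{\alpha-ju}}{Q^\ell}\Big)
=\sum_{i\geq0}p^i\binom{h+i-1}{i}\,
\frac{\psi\big(x^{\alpha-ju}Q^{ph-\ell}G^i\big)}{Q^{h+i}}.
\end{align}

Choose an integer $c$ bounding the absolute values of the coordinates of $u$ and of all exponents of $A$ and $Q$. Let $\cF_\ell$ be the $\Z_p$-span of the sequences attached to $x^\alpha/Q^\ell$ with $\alpha\in[-c,\ell c]^d$. It is finitely generated. For such $\alpha$, the $i$-th numerator in \eqref{eq:cartier} has exponents in $[-c,(h+i)c]^d$. Thus
\[
\Lambda_j\cF_\ell\subset\sum_{i\geq0}p^i\cF_{\lceil\ell/p\rceil+i},
\]
where infinite sums are allowed. Put $\omega(\ell)=\lfloor(\ell-1)/2\rfloor$ and
\[
\cB=\Big\{\sum_{\ell\geq1}p^{\omega(\ell)}g_\ell\ :\ g_\ell\in\cF_\ell\Big\}.
\]
This is a continuous image of $\prod_\ell\cF_\ell$, so it is compact for pointwise convergence. It follows that $\cB$ is $p$-adically complete. Hence $\cB[1/p]$ is a Banach space with unit ball $\cB$, and it satisfies (1).

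We have
\[
\omega(\ell)+i-\omega(\lceil\ell/p\rceil+i)\geq
\omega(\ell)-\omega(\lceil\ell/p\rceil)+\lfloor i/2\rfloor .
\]
The right side is nonnegative and tends to infinity with $\ell+i$. Therefore $\Lambda_j\cB\subset\cB$, and the image of $\Lambda_j\cB$ in $\cB/p^N\cB$ is finite for each $N$. This gives (2). Finally, let $\cH$ be the norm closure of the span of the $p$-kernel of $a$.
\end{proof}

\section{Local recurrences}\label{sec:local}

Throughout this section, $r\geq1$ is fixed and $a$ has order at most $r$.

\subsection{A compact family}
For an integer $D\geq1$, define
\[
\cA_D=\Big\{b=\sum_{t\geq0}\gamma_tz^t\in\Z_p[[z]]\ :\ |\gamma_t|\leq p^{D-t}|b|\text{ for all }t\Big\}.
\]
This is a compact subset of $\Z_p\langle z\rangle$ for the Gauss norm. By Strassmann's theorem, each nonzero element has at most $D$ zeros in $\Z_p$.

\begin{definition}
We let $\cR_D$ be the set of sequences $g$ for which there exist $b_0,\dots,b_r\in\cA_D$ with $\max_i|b_i|=1$ and
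\begin{align}\label{eq:RD}
\sum_{i=0}^rb_i(n)\,g(n+i)=0\qquad\text{for all }n\geq0 .
\end{align}
\end{definition}

The set $\cR_D$ is stable under scalars. Since $\cA_D$ is compact, $\cR_D$ is also closed under pointwise limits.

\subsection{Recurrences on a residue disc}

\begin{proposition}\label{prop:local}
There is a constant $C$ such that, for all $k,D\geq1$, at most $Cp^k/D$ of the integers $j\in[0,p^k)$ have $\Lambda_{k,j}a\notin\cR_D$.
\end{proposition}

\begin{proof}
Let $\mathbf a(n)$ be the column vector with entries $a(n),\dots,a(n+r-1)$. There are a nonzero polynomial $q$ and a polynomial matrix $T$ with $q(n)\mathbf a(n+1)=T(n)\mathbf a(n)$ for all $n\geq0$. Put $\Pi(z)=\prod_{0\leq t<rp^k}q(z+t)$. For $0\leq i\leq r$, iteration gives
\[
\Pi(n)\,a(n+ip^k)=T_i(n)\,\mathbf a(n),
\]
where $T_i$ is a row of $r$ polynomials of degree $O(p^k)$. By Cramer's rule, these $r+1$ rows satisfy a nontrivial relation with polynomial coefficients of degree $O(p^k)$. We obtain polynomials $c_0,\dots,c_r$, not all zero, with
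\[
\sum_{i=0}^rc_i(n)\,a(n+ip^k)=0\qquad\text{for all }n\geq0.
\]
The nonzero $c_i$ have at most $C_0p^k$ zeros in $\overline{\Q}_p$ altogether, counted with multiplicity, where $C_0$ does not depend on $k$.

A given zero lies in the disc $|z-j|\leq p^{1-k}$ for at most $p$ values of $j\in[0,p^k)$. Hence this disc contains at most $D$ of the zeros, for all but $pC_0p^k/D$ values of $j$. Fix such a $j$. Scale the polynomials $b_i(z)=c_i(p^kz+j)$ by a common constant so that $\max_i|b_i|=1$. Then $g=\Lambda_{k,j}a$ satisfies \eqref{eq:RD}.

Each nonzero $b_i=\sum\gamma_tz^t$ has at most $D$ zeros in $|z|\leq p$. Its Newton polygon shows that $\max_t|\gamma_t|p^t$ is attained at some $t\leq D$. Thus $|\gamma_t|p^t\leq p^D|b_i|$ for all $t$, which says that $b_i\in\cA_D$.
\end{proof}

\subsection{Consecutive zeros}
We call $n$ a \emph{gap} of $g$ if $g(n)=\dots=g(n+r-1)=0$.

\begin{lemma}\label{lem:gaps}
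Let $U$ be a finite dimensional space of sequences containing no nonzero finitely supported sequence. For every $D$ there exists $B$ such that each nonzero $g\in U\cap\cR_D$ has at most $B$ gaps.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_t\in U\cap\cR_D$ with the same span as $U\cap\cR_D$. By \eqref{eq:RD}, the shifts of the germ of $(g_1,\dots,g_t)$ span a finite dimensional space over $\mathcal K$. There are therefore $\rho,n_0\geq1$ and $\beta_i\in\mathcal K$, without poles at integers $n\geq n_0$, such that
\[
g(n+\rho)=\sum_{i<\rho}\beta_i(n)\,g(n+i)
\]
for all $n\geq n_0$ and all $g\in U\cap\cR_D$. If such a $g$ has $\rho$ consecutive zeros beyond $n_0$, then it is finitely supported, and so it is zero.

Now let $g\neq0$ satisfy \eqref{eq:RD}, and let $b$ be the last nonzero coefficient in that relation. Suppose that $n\geq n_0$ is a gap. If $b$ had no zero among the integers of $[n,n+r+\rho]$, then \eqref{eq:RD} would extend the run of zeros by $\rho$ terms. We have just seen that this cannot happen. Since $b$ has at most $D$ zeros, we may take $B=n_0+D(r+\rho+1)$.
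\end{proof}

\section{Normed vector spaces and Lyapunov exponents}\label{sec:lyap}

We fix a $p$-integral diagonal $a$ and a space $\cH$ as in Proposition \ref{prop:banach}.

\subsection{Elementary divisors}
Let $P\neq0$ be a compact operator on $\cH$ of norm $p^{-\sigma_1}\leq1$. Choose unit vectors $e_1,y_1$ with $Pe_1=p^{\sigma_1}y_1$. By the Hahn--Banach theorem, there is a unit functional $\varphi_1$ with $\varphi_1(y_1)=1$. Put $w_1=p^{-\sigma_1}\varphi_1P$. The decompositions $\Q_pe_1\oplus\ker w_1$ and $\Q_py_1\oplus\ker\varphi_1$ are orthogonal, and $P$ maps $\ker w_1$ into $\ker\varphi_1$.

Repeating this on the kernels gives $0\leq\sigma_1(P)\leq\sigma_2(P)\leq\cdots$, where we use the value $\infty$ once the remaining operator is zero. Compactness forces $\sigma_i(P)\to\infty$. If $\sigma_m(P)$ is finite, then
\begin{align}\label{eq:smith}
Pg=\sum_{i=1}^mp^{\sigma_i}w_i(g)\,y_i+P'g,\qquad\|P'\|=p^{-\sigma_{m+1}},
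\end{align}
with the $y_i$ orthonormal in $\cH$ and the $w_i$ orthonormal in $\cH^*$. Let $U(P)$ be the span of $y_1,\dots,y_m$ and $W(P)$ the span of $w_1,\dots,w_m$. The construction gives two facts.
\begin{enumerate}
\item[(U)] Every unit vector of $U(P)$ has the form $Pg$ with $\|g\|\leq p^{\sigma_m}$. For every $g\in\cH$, we have $\dist(Pg,U(P))\leq p^{-\sigma_{m+1}}\|g\|$.
\item[(W)] Every unit vector of $W(P)$ has the form $\varphi P$ with $\|\varphi\|\leq p^{\sigma_m}$. For every $\varphi\in\cH^*$, we have $\dist(\varphi P,W(P))\leq p^{-\sigma_{m+1}}\|\varphi\|$.
\end{enumerate}

Put $\Sigma_m=\sigma_1+\dots+\sigma_m$.

\begin{lemma}\label{lem:super}
We have $\Sigma_m(P_1P_2)\geq\Sigma_m(P_1)+\Sigma_m(P_2)$.
\end{lemma}

\begin{proof}
The number $\Sigma_m(P)$ is the least valuation of a determinant $\det(\varphi_i(Pg_{i'}))_{i,i'\leq m}$, where the $\varphi_i$ and $g_{i'}$ have norm at most one. Indeed, when such a determinant is expanded using \eqref{eq:smith}, each rank one summand can supply at most one column. This gives the lower bound, and the vectors and functionals of the construction attain it.

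If the vectors $P_2g_{i'}$ are dependent, then the determinant for $P_1P_2$ vanishes. Otherwise, express them in an orthonormal basis of their span. The determinant of the coefficient matrix has valuation at least $\Sigma_m(P_2)$, and the remaining factor has valuation at least $\Sigma_m(P_1)$.
\end{proof}

\subsection{The leading exponent}
By Lemma \ref{lem:super} and Kingman's subadditive ergodic theorem \cite{Kingman}, both $\Sigma_i(P_k)/k$ and $\Sigma_i(R_k)/k$ converge almost everywhere to
\begin{align}\label{eq:kingman}
\Gamma_i=\sup_{k\geq1}\ \frac1{kp^k}\sum_{j<p^k}\Sigma_i(\Lambda_{k,j})\in[0,\infty].
\end{align}
We define $\lambda=\lambda(a)=\Gamma_1$. For $N<p^k$ we have $a(N)=(\Lambda_{k,N}a)(0)$, so that $v(a(N))\geq\sigma_1(\Lambda_{k,N})$. Consequently, for every $\mu<\lambda$,
\begin{align}\label{eq:lower}
v(a(N))\geq\mu\log_pN\quad\text{outside a set of density zero.}
\end{align}

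Assume for the rest of this section that $\lambda<\infty$. We have $\Gamma_i\geq i\lambda$ for all $i$. Taking $k=1$ in \eqref{eq:kingman} shows that $\Gamma_i/i\to\infty$. Hence there is a largest $m$ with $\Gamma_m=m\lambda$. For some $\eta>0$, along almost every $\xi$ and almost every $s$,
\begin{align}\label{eq:gap}
\lim_{k\to\infty}\frac{\sigma_i}{k}=\lambda\quad(1\leq i\leq m),\qquad
\lim_{k\to\infty}\frac{\sigma_{m+1}}{k}>\lambda+3\eta .
\end{align}
By \eqref{eq:kingman}, every $\sigma_m(\Lambda_{k,j})$ is finite, and all of them vanish if $\lambda=0$. We fix a decomposition \eqref{eq:smith} for each $\Lambda_{k,j}$, with this value of $m$.

\subsection{Limit subspaces}
The distance between two $m$-dimensional subspaces is the largest distance from a unit vector of the first to the second. If it is less than one, then any orthonormal basis of either space can be moved by at most this distance to an orthonormal basis of the other. It follows that the $m$-dimensional subspaces of a Banach space form a complete ultrametric space.

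\begin{proposition}\label{prop:oseledets}
For almost every $\xi$ and almost every $s$, the following hold.
\begin{enumerate}
\item There are $m$-dimensional spaces $U_\xi\subset\cH$ and $W_s\subset\cH^*$ that lie within $p^{-2\eta k}$ of $U(P_k(\xi))$ and $W(R_k(s))$, respectively, for all large $k$.
\item The space $U_\xi$ contains no nonzero finitely supported sequence.
\item If $W_s$ annihilates $g\in\cH$, then $\|R_k(s)g\|=O(p^{-(\lambda+\eta)k})$.
\item If $W_s$ does not annihilate $g$, then there exists $c>0$ such that, for all large $k$,
\[
\|R_k(s)g\|\geq c\,p^{-\sigma_m(R_k(s))},\qquad
\dist\big((R_k(s)g)^\circ,U(R_k(s))\big)\leq p^{-\eta k}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have $P_{k+1}=P_k\Lambda_j$ for some digit $j$. By (U), the distance from $U(P_{k+1})$ to $U(P_k)$ is at most $p^{\sigma_m(P_{k+1})-\sigma_{m+1}(P_k)}$. By \eqref{eq:gap}, this is at most $p^{-2\eta k}$ for large $k$. The same argument applies to $R_{k+1}=\Lambda_jR_k$, using (W). This proves (1).

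For (2), fix a digit $j$ and put $\xi'=(j+\xi)/p$, so that $P_{k+1}(\xi')=\Lambda_jP_k(\xi)$. A unit vector of $U(P_{k+1}(\xi'))$ has the form $\Lambda_jP_k(\xi)g$ with $\|g\|\leq p^{(\lambda+o(1))k}$. The vector $P_k(\xi)g$ has norm at most $p^{o(k)}$ and lies within $p^{-2\eta k}$ of $U(P_k(\xi))$. By (1), it lies within $p^{-\eta k}$ of $U_\xi$. Letting $k\to\infty$ gives $U_{\xi'}\subset\Lambda_jU_\xi$. Since both $U_\xi$ and $U_{\xi'}$ have dimension $m$, the operator $\Lambda_j$ maps the first isomorphically onto the second.

After discarding countably many null sets, every $\Lambda_{k,j}$ is therefore injective on $U_\xi$. A finitely supported sequence is killed by $\Lambda_{k,p^k-1}$ for large $k$, and (2) follows.

Finally, apply \eqref{eq:smith} to $R_k(s)$. The quantity $\max_{i\leq m}|w_i(g)|$ is the largest absolute value taken on $g$ by a unit functional in $W(R_k(s))$. By (1), it is $O(p^{-2\eta k})$ if $W_s$ annihilates $g$, and it is eventually a positive constant otherwise. Together with \eqref{eq:gap}, this gives (3) and (4).
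\end{proof}

\section{Wronskians}\label{sec:wronskian}

\begin{proposition}\label{prop:finite}
Let $a$ be a $p$-integral diagonal that does not tend to zero in $\Z_p$. Suppose that it satisfies a nontrivial linear recurrence with polynomial coefficients of degree at most $\nu$. Then $\lambda(a)\leq\nu(\nu+1)/2$.
\end{proposition}

The proof uses two lemmas. The first is a variant of the estimate of Dwork and Robba \cite{DworkRobba}. We write $\mathrm{Wr}$ for the Wronskian with respect to $d/dx$.

\begin{lemma}\label{lem:wronskian}
Let $N\geq1$, and let $F_1,\dots,F_t\in\Q_p[x]$ have degree at most $N$ and be orthonormal for the Gauss norm. Then $|\mathrm{Wr}(F_1,\dots,F_t)|\geq(2^tN)^{-t(t-1)/2}$.
\end{lemma}

\begin{proof}
We induct on $t$, the case $t=1$ being clear. Let $F$ be a unit vector in the span of $F_2,\dots,F_t$, and put $f=F/F_1$. The reduction of $f$ is a nonconstant rational function of degree at most $N$. It therefore equals $f_0(x^{i})$, where $f_0'\neq0$ and $i\leq N$ is a power of $p$. The $i$-th Hasse derivative $f^{[i]}$ reduces to $f_0'(x^i)$, so it has norm one. Hasse derivatives do not increase the Gauss norm, and $i\,f^{[i]}=(f')^{[i-1]}$. Thus $|f'|\geq|i|\geq1/N$.

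It follows that the linear map $F\mapsto F_1F'-F_1'F$ shrinks norms on the span of $F_2,\dots,F_t$ by a factor of at most $N$. The images $G_2,\dots,G_t$ of $F_2,\dots,F_t$ have degree at most $2N$. Their coordinates in an orthonormal basis of their span have determinant of absolute value at least $N^{-(t-1)}$. We conclude by induction, using the identity
\[
F_1^{t-2}\,\mathrm{Wr}(F_1,\dots,F_t)=\mathrm{Wr}(G_2,\dots,G_t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pump}
If $a$ does not tend to zero, then there are $t\geq1$ and $C>1$ such that, for all large $X$, some $n\in[X,CX]$ has $v(a(n))<t$.
\end{lemma}

\begin{proof}
This is the usual pumping argument. Choose $t$ such that $v(a(n))<t$ infinitely often. By Proposition \ref{prop:banach}, the $p$-kernel of $a$ is finite modulo $p^t$. Take a large $n$ with $v(a(n))<t$. There are $k_1<k_2<\log_pn$ such that the sequences $\Lambda_{k_i,\,n\bmod p^{k_i}}a$ agree modulo $p^t$ for $i=1,2$. Repeating the block of digits of $n$ in positions $k_1,\dots,k_2-1$ any number of times then leaves $a(n)\bmod p^t$ unchanged. The lengths of the resulting expansions form an arithmetic progression, which proves the lemma.
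\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Suppose that $\sum_{i=0}^rq_i(n)a(n+i)=0$ for all large $n$, with $q_i\in\Z_p[z]$. We may assume that the largest degree of a $q_i$ is $\nu$. Then
\[
\mathcal L=\sum_{i=0}^rq_i\Big(x\frac{d}{dx}\Big)\circ x^{-i}
\]
is a differential operator of order exactly $\nu$. The coefficient of $x^n$ in $\mathcal L(\sum g(n)x^n)$ is $\sum_iq_i(n)g(n+i)$.

Let $\mu<\lambda(a)$. By \eqref{eq:lower}, the integers $N$ such that $|a(n)|\leq N^{-\mu}$ for all $n\in[N-r,N+r]$ have density one. Using Lemma \ref{lem:pump}, for every large $X$ we find such integers $X\leq N_0<\dots<N_{\nu+1}=O(X)$ with the following property: each polynomial
\[
F_i=\sum_{N_i\leq n<N_{i+1}}a(n)x^n,\qquad0\leq i\leq\nu,
\]
has norm at least $p^{-t}$. These polynomials have disjoint supports, so they are orthogonal. Lemma \ref{lem:wronskian} gives $|\mathrm{Wr}(F_0,\dots,F_\nu)|\gg X^{-\nu(\nu+1)/2}$.

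On the other hand, only the terms within distance $r$ of the two endpoints contribute to $\mathcal LF_i$. Hence $|\mathcal LF_i|\ll X^{-\mu}$. Replacing the last row of the Wronskian matrix by $(\mathcal LF_i)_i$ multiplies the determinant by the leading coefficient of $\mathcal L$. All the other entries have norm at most one. Therefore $|\mathrm{Wr}(F_0,\dots,F_\nu)|\ll X^{-\mu}$, and so $\mu\leq\nu(\nu+1)/2$.
\end{proof}

\section{Finishing the proof of Theorem \ref{thm:main}}\label{sec:finish}

In \S\ref{subsec:q1} and \S\ref{subsec:q2}, we assume that $a$ is nondegenerate of order at most $r$, with $r\geq1$, and that $\lambda=\lambda(a)$ is finite.

\subsection{Estimating the norm of $\Lambda_{k,j}a$}\label{subsec:q1}

\begin{proposition}\label{prop:q1}
For almost every $s$, the space $W_s$ does not annihilate $a$.
\end{proposition}

\begin{proof}
Define
\[
\theta_k(s)=|R_k(s)a|_\infty=\sup\{|a(N)|:N\geq0,\ N\equiv s\bmod p^k\}.
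\]
Let $Y$ be the set of $s$ with $\theta_k(s)=O(p^{-(\lambda+\eta)k})$. Suppose that the proposition fails. By Proposition \ref{prop:oseledets}(3), the set $Y$ has positive measure.

We first show that $Y$ has full measure. There is a class modulo some $h=p^l$ in which $Y$ has relative measure greater than $1-1/r$. The set
\[
E=\{s\in\Z_p: s+ih\in Y\text{ for }0\leq i<r\}
\]
therefore has positive measure. Fix $t\geq0$ and consider \eqref{eq:nondeg}. Let $s\in E$ be neither an integer nor a zero of $b$. For large $k$, every nonnegative integer congruent to $s+t$ modulo $p^k$ has the form $n+t$ with $n\geq0$ and $|b(n)|=|b(s)|$. Hence
\[
\theta_k(s+t)\leq|b(s)|^{-1}\max_{0\leq i<r}\theta_k(s+ih),
\]
and $s+t\in Y$. Up to a null set, $Y$ thus contains $E+\Z_{\geq0}$. This set has full measure, because $\Z_{\geq0}$ is dense in $\Z_p$.

Next, the $p$-kernel of $a$ is countable and spans a dense subspace, while $W_s\neq0$. So there is one element $f=\Lambda_{l',e}a$ that $W_s$ fails to annihilate for a set of $s$ of positive measure. By Proposition \ref{prop:oseledets}(4) and \eqref{eq:gap}, for all large $k$ a fixed positive proportion of the $j<p^k$ satisfy
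\[
\|\Lambda_{k,j}f\|\geq p^{-(\lambda+\eta/3)k},\qquad
\dist\big((\Lambda_{k,j}f)^\circ,U(\Lambda_{k,j})\big)\leq p^{-\eta k}.
\]
The norms $\|\cdot\|$ and $|\cdot|_\infty$ are equivalent on each finite dimensional space $U_\xi$. By Proposition \ref{prop:oseledets}(1), for most $j$ every unit vector $g$ within $p^{-\eta k}$ of $U(\Lambda_{k,j})$ therefore has $|g|_\infty\geq p^{-\eta k/3}$. We conclude that
\[
|\Lambda_{k,j}f|_\infty\geq p^{-(\lambda+2\eta/3)k}
\]
for a fixed positive proportion of the $j$. However, $|R_k(s)f|_\infty=\theta_{k+l'}(e+p^{l'}s)$, and this is $O(p^{-(\lambda+\eta)k})$ for almost every $s$. This is a contradiction.
\end{proof}

\subsection{Estimating runs of small terms}\label{subsec:q2}
We call a real sequence $(t_k)$ \emph{admissible} if either $\liminf t_k/k>\lambda$, or $\lambda=0$ and $t_k\to\infty$. In both cases $t_k-\sigma_m(R_k(s))\to\infty$ for almost every $s$.

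\begin{proposition}\label{prop:q2}
For every $\delta>0$ there exists $L_0$ with the following property. If $L\geq L_0$ and $(t_k)$ is admissible, then for all large $k$,
\[
\#\big\{N<p^{k+L}:\ v(a(N+ip^k))>t_k\text{ for all }0\leq i<r\big\}\leq\delta p^{k+L}.
\]
\end{proposition}

\begin{proof}
We separate the argument into three steps.

\paragraph{Choosing the constants.}
By Proposition \ref{prop:local}, we can choose $D$ such that $\Lambda_{k,j}a\in\cR_D$ for all but $\delta p^k/4$ values of $j$. By Proposition \ref{prop:oseledets}(2), Lemma \ref{lem:gaps} applies to almost every $U_\xi$ and gives a bound $B(\xi)$. Choose $B$ such that $\{\xi:B(\xi)\leq B\}$ has outer measure greater than $1-\delta/4$. Finally, choose $L_0$ with $B<\delta p^{L_0}/4$.

Now fix $L\geq L_0$ and an admissible sequence $(t_k)$. By Propositions \ref{prop:q1} and \ref{prop:oseledets}(4), the ratio $p^{-t_k}/\|R_k(s)a\|$ tends to zero almost everywhere. Hence there are positive numbers $\varepsilon_k\to0$ such that, for most $j$,
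\begin{align}\label{eq:good}
p^{-t_k}\leq\varepsilon_k\|\Lambda_{k,j}a\|,\qquad
\dist\big((\Lambda_{k,j}a)^\circ,U(\Lambda_{k,j})\big)\leq p^{-\eta k}.
\end{align}

\paragraph{Passing to the limit.}
Call $(k,j)$ \emph{bad} if there is a unit vector $g\in\cH\cap\cR_D$, within $p^{-\eta k}$ of $U(\Lambda_{k,j})$, such that
\begin{align}\label{eq:window}
\max_{0\leq i<r}|g(n+i)|\leq\varepsilon_k
\end{align}
for more than $B$ integers $n<p^L$.

Let $\xi$ satisfy Proposition \ref{prop:oseledets} and $B(\xi)\leq B$. We claim that $(k,\lfloor p^k\xi\rfloor)$ is bad for only finitely many $k$. Suppose not. The corresponding vectors approach the unit sphere of $U_\xi$, which is compact. Along a subsequence they converge to a unit vector $g\in U_\xi$, and they satisfy \eqref{eq:window} at the same $B+1$ integers. Norm convergence implies pointwise convergence. So $g\in\cR_D$ and $g$ has $B+1$ gaps, contrary to Lemma \ref{lem:gaps}. This proves the claim.

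It follows that for all large $k$, at most $\delta p^k/4$ of the pairs $(k,j)$ are bad.

\paragraph{Counting.}
For large $k$, all but $3\delta p^k/4$ values of $j$ have the following three properties: \eqref{eq:good} holds, $\Lambda_{k,j}a\in\cR_D$, and $(k,j)$ is not bad. Take such a $j$ and put $g=(\Lambda_{k,j}a)^\circ$. If $N=p^kn+j$ belongs to the set in the proposition, then \eqref{eq:good} shows that $n$ satisfies \eqref{eq:window}. There are at most $B$ such $n$. The set therefore has at most $\frac34\delta p^{k+L}+Bp^k\leq\delta p^{k+L}$ elements.
\end{proof}

\subsection{Passing to arithmetic progressions}

\begin{lemma}\label{lem:same}
If $a$ is nondegenerate, then $\lambda(a_{h,e})=\lambda(a)$ for all $h$ and $e$.
\end{lemma}

\begin{proof}
Let $\lambda^*(a)$ be the supremum of the $\mu$ for which \eqref{eq:lower} holds. Then $\lambda^*(a)\geq\lambda(a)$, and we claim that equality holds. We may assume that $\lambda=\lambda(a)$ is finite. Apply Proposition \ref{prop:q2} with $\delta=\frac12$ and $t_k=(\lambda+\varepsilon)k$. For large $k$, at least $p^{k+L}/(2r)$ integers $N<(p^L+r)p^k$ satisfy $v(a(N))\leq(\lambda+\varepsilon)k$. Thus $v(a(N))\leq(\lambda+2\varepsilon)\log_pN$ on a set of positive upper density. The claim follows, and by Lemma \ref{lem:nondeg} it applies to $a_{h,e}$ as well.

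It remains to compare $\lambda^*(a)$ with $\lambda^*(a_{h,e})$. Clearly $\lambda^*(a_{h,e})\geq\lambda^*(a)$. Conversely, for $0\leq t<h$, relation \eqref{eq:nondeg} gives
\[
v(a(hn+e+t))\geq\min_{0\leq i<r}v(a_{h,e}(n+i))-v(b(hn+e)).
\]
Since $b$ is a nonzero polynomial, $v(b(hn+e))/\log_pn$ tends to zero in density. Hence $\lambda^*(a)\geq\lambda^*(a_{h,e})$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M$ from Lemma \ref{lem:nondeg} and put $\lambda_e=\lambda(a_{M,e})$. Replacing $a$ by $a_{M,e}$, we may assume that $a$ is nondegenerate and $M=1$. Part (3) is Proposition \ref{prop:finite}. If $\lambda=\infty$, then part (1) is \eqref{eq:lower}. So assume that $\lambda<\infty$, and let $r\geq2$ bound the order of $a$.

Let $(t_K)$ be admissible, and put
\[
Z_K=\{N<p^K:v(a(N))>t_K\}.
\]
We claim that $\#Z_K=o(p^K)$. Suppose instead that $\#Z_K\geq\delta p^K$ for infinitely many $K$. By Szemer\'edi's theorem \cite{Szemeredi}, there is a power $H$ of $p$ such that every subset of $\{0,\dots,H-1\}$ with at least $\delta H/2$ elements contains an arithmetic progression of length $r$.

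The sequences $a_{h,e}$ with $h\leq H$ are nondegenerate of order at most $r$. By Lemma \ref{lem:same}, they all have exponent $\lambda$. Choose $L$ with $p^L\geq H$, so large that Proposition \ref{prop:q2} applies to each of them with $\delta/(4H^3)$ in place of $\delta$. We will use it with the admissible sequence $k\mapsto t_{k+L}$.

Take a large $K$ with $\#Z_K\geq\delta p^K$, and put $k=K-L$. Partition $[0,p^K)$ into $p^K/H$ progressions of length $H$ and difference $p^k$. The set $Z_K$ has density at least $\delta/2$ in a proportion at least $\delta/2$ of them. Consequently, there are at least $\delta p^K/(2H)$ integers $N$ such that, for some $1\leq h\leq H$,
\[
N+ihp^k\in Z_K\qquad\text{for all }0\leq i<r .
\]
Write $N=hN'+e$ with $0\leq e<h$. Then $a(N+ihp^k)=a_{h,e}(N'+ip^k)$. There are at most $H^2$ pairs $(h,e)$, so one pair occurs for at least $\delta p^K/(2H^3)$ integers $N'<p^{k+L}$. This contradicts Proposition \ref{prop:q2} and proves the claim.

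Taking $t_K=(\lambda+\varepsilon)K$ shows that $v(a(N))\leq(\lambda+2\varepsilon)\log_pN$ for all but $o(p^K)$ integers $N<p^K$. The exceptions therefore have density zero. With \eqref{eq:lower}, this proves (1).

Finally, let $\lambda=0$. If (2) failed, there would be $\delta>0$ and $K_1<K_2<\cdots$ such that $v(a(N))>i$ for at least $\delta p^{K_i}$ integers $N<p^{K_i}$. The sequence given by $t_K=i$ for $K_i\leq K<K_{i+1}$ is admissible, so this contradicts the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hodge}]
For $t\in[0,1)$, let $\cF_\ell(t)$ be the $\Z_p$-span of the sequences attached to $x^\alpha/Q^\ell$ with $\alpha+tu\in\ell\Delta$. It is zero unless $\ell\geq\kappa(t)$, and $a\in\cF_1(0)$. The exponents of $G$ lie in $p\Delta$, so \eqref{eq:cartier} gives
\[
\Lambda_j\cF_\ell(t)\subset\sum_{i\geq0}p^i\,\cF_{\lceil\ell/p\rceil+i}\Big(\frac{t+j}{p}\Big).
\]
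Apply this along the digits of $N<p^K$. After $k$ steps, the parameter $t$ is the fractional part $\{N/p^k\}$. A chain of pole orders $1=\ell_0,\ell_1,\dots,\ell_K$ contributes only if $\ell_k\geq\kappa(\{N/p^k\})$ for all $k$. Its contribution has valuation at least
\[
\sum_{k=1}^K\big(\ell_k-\lceil\ell_{k-1}/p\rceil\big)\geq\sum_{k=1}^K\phi(\ell_k),
\qquad\phi(\ell)=\ell-\lceil\ell/p\rceil .
\]
Since $\phi$ is nondecreasing, we obtain $v(a(N))\geq\sum_{k=1}^K\phi(\kappa(\{N/p^k\}))$.

The function $\phi\circ\kappa$ is a bounded step function. By the law of large numbers for blocks of digits, the last sum is $(\int_0^1\phi\circ\kappa+o(1))K$ for most $N<p^K$. The result follows from Theorem \ref{thm:main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:apery}]
The Ap\'ery numbers form the main diagonal of
\[
\frac1{(1-x_1-x_2)(1-x_3-x_4)-x_1x_2x_3x_4}
\]
(see \cite{Straub}). Ap\'ery's recurrence has order two and degree three. For each $h\geq1$, the ratio $\mathsf A_{n+h}/\mathsf A_n$ tends to the irrational number $(17+12\sqrt2)^h$. The germs $\mathsf A$ and $S^h\mathsf A$ are thus independent over $\Q(z)$, and so they span all the shifts. Hence $\mathsf A$ is nondegenerate.

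By \cite{Gessel}, we have $\mathsf A_n\equiv\prod_i\mathsf A_{n_i}\pmod p$, where the $n_i$ are the digits of $n$. The defining sum shows that $\mathsf A_{p-1}\equiv1\pmod p$, so every $\mathsf A_{p^k-1}$ is a unit. Theorem \ref{thm:main} now gives the limit and the bound $\lambda_p\leq6$. If $z_p=0$, then every $\mathsf A_n$ is a unit. In general, Delaygue \cite{Delaygue} proved that $v_p(\mathsf A_n)$ is at least the number of digits $n_i$ with $p\mid\mathsf A_{n_i}$. This gives $\lambda_p\geq z_p/p$.

The Motzkin numbers form the main diagonal of $(1-x_1^2)/(1-x_2(1+x_1+x_1^2))$, and they satisfy a recurrence of order two and degree one. Their generating function $f$ is a root of $x^2f^2+(x-1)f+1$, with branch points at $\frac13$ and $-1$. A dependence between $\mathsf M$ and $S^h\mathsf M$ over $\Q(z)$ would give a differential equation for $f$ whose nonzero finite singularities all have the same complex absolute value. So $\mathsf M$ is nondegenerate. Comparing degrees shows that the quadratic equation has no polynomial solution modulo $p$. Thus $\mathsf M_n$ does not tend to zero in $\Z_p$, and Theorem \ref{thm:main} applies with $\nu=1$.
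\end{proof}

\end{document}
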